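\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rp}{\mathbb R^n_+}
\newcommand{\LL}{\mathcal L_\nu}
\newcommand{\Aloc}{A^{\nu,k}_{p,\mathrm{loc}}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ep}{\varepsilon}

\title[Weights for higher-order Laguerre Riesz transforms]{Necessary and sufficient weight conditions for higher-order Riesz transforms of Laguerre expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL$, $\nu\in(-1,\infty)^n$, be the Laguerre operator on $\Rp$, and let $\delta_\nu^k\LL^{-|k|/2}$ be its Riesz transforms. We introduce a local Muckenhoupt condition and a growth rate $\theta(w)$ for weights $w$. For every $1<p<\infty$, the local condition together with $\theta(w)<1$ is sufficient for boundedness on $L^p_w$. If $n\ge2$, the local condition together with $\theta(w)\le1$ is necessary, and the sufficient condition describes exactly the weights for which all transforms of order $m$ and $|x|^m\LL^{-m/2}$ are bounded. For a single transform both outcomes occur at $\theta(w)=1$, and a one-dimensional example shows that conditions on pairs of balls cannot in general decide this case. We also determine when restricted weak type holds at the ends of the unweighted range.
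\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\nu\in(-1,\infty)^n$. On $\Rp=(0,\infty)^n$ consider
\[
L_\nu=-\Delta+|x|^2+\sum_{j=1}^n\frac{\nu_j^2-1/4}{x_j^2},\qquad
\delta_{\nu_j}=\partial_j+x_j-\frac{\nu_j+1/2}{x_j}.
\]
The Laguerre functions
\[
\varphi^\nu_\alpha(x)=c_{\alpha,\nu}\,e^{-|x|^2/2}\prod_j x_j^{\nu_j+1/2}L^{\nu_j}_{\alpha_j}(x_j^2),\qquad \alpha\in\mathbb N^n,
\]
form an orthonormal basis of $L^2(\Rp)$ of eigenfunctions of $L_\nu$, with eigenvalues $4|\alpha|+2\sum_j(\nu_j+1)$. Let $\LL$ be the self-adjoint operator that they diagonalize. For $k\in\mathbb N^n\setminus\{0\}$ we study the Riesz transform
\[
R=R^k_\nu=\delta_\nu^k\LL^{-m/2},\qquad \delta_\nu^k=\delta_{\nu_1}^{k_1}\cdots\delta_{\nu_n}^{k_n},\quad m=|k|.
\]

The first-order transforms were investigated in \cite{NS,B1}. For higher orders, power weights in dimension one were treated in \cite{BFRS}, and the range $\nu\in[-1/2,\infty)^n$ in \cite{BD}. Nowak and Szarek \cite{NSz} showed, for all $\nu$, that conjugation by $\prod_jx_j^{\nu_j+1/2}$ turns $R$ into a Calder\'on--Zygmund operator for the measure $\prod_jx_j^{2\nu_j+1}dx$. Our starting point is the following theorem of Bui \cite{B2}. Let $\sigma\in\{0,1\}^n$ satisfy $\sigma\equiv k\pmod 2$, and put $\gamma_\nu=\max_j(-\nu_j-1/2)_+$. Then $R$ is bounded on $L^p_w=L^p(\Rp,w\,dx)$ if
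\begin{equation}\label{eq:Bui}
\frac1{1-\gamma_\nu}<p<\frac1{\gamma_{\nu+\sigma}},\qquad w\in A_{p(1-\gamma_\nu)}\cap RH_{(1/(p\gamma_{\nu+\sigma}))'}.
\end{equation}

Two lines of work suggest that many more weights are admissible. Near the boundary, $\LL$ resembles a Bessel operator. Andersen and Kerman \cite{AK} characterized the weights of the first-order Bessel transform on the half-line, and Wen \cite{W} recently reduced their class to an ordinary $A_p$ class by a conjugation. At infinity, $\LL$ resembles the harmonic oscillator. For Schr\"odinger operators, classes larger than $A_p$ appear in \cite{BHS}. Bailey \cite{Ba} allowed exponential growth in the Agmon distance at some unspecified rate, and conjectured a converse with a second rate. Related results for the Ornstein--Uhlenbeck maximal operator are in \cite{KM}. Our aim is to find both the exact boundary condition and the exact rate for $R$.

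We need some notation. A weight is any measurable $w$ with $0<w<\infty$ a.e. Boundedness on $L^p_w$ refers to the inequality for $f\in L^2\cap L^p_w$. Write $x^\beta=\prod_jx_j^{\beta_j}$ and
\[
b_j=\nu_j+\tfrac12,\qquad a=b+\sigma,\qquad d\mu=x^{a+b}dx,
\]
\[
U(E)=\Big(\int_E w\,x^{pa}dx\Big)^{1/p},\qquad V(E)=\Big(\int_E w^{1-p'}x^{p'b}dx\Big)^{1/p'}.
\]
Balls $B(x,r)$ are Euclidean balls intersected with $\Rp$. Set
\[
\rho(x)=\frac1{1+|x|},\qquad B_x=B(x,\rho(x)),\qquad d(x,y)=\tfrac12|x-y||x+y|.
\]
We say that $w\in\Aloc$ if
\begin{equation}\label{eq:loc}
U(B)V(B)\le C\mu(B)
\end{equation}
for all $B=B(x,r)$ with $r\le\rho(x)$. The \emph{growth rate} of $w$ is
\[
\theta(w)=\inf\Big\{\theta\ge0:\ \sup_{x,y\in\Rp}\frac{U(B_x)V(B_y)}{\mu(B_y)}\,e^{-\theta d(x,y)}<\infty\Big\},
\]
and we put $A^{\nu,k}_p=\{w\in\Aloc:\theta(w)<1\}$. Finally, call $(\nu,k)$ \emph{regular} if $n\ge2$, or if $n=1$, $k$ is odd and $\nu$ is not an integer in $[0,(k-3)/2]$.

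Our main result is the following.

\begin{thm}\label{thm:main}
Let $\nu\in(-1,\infty)^n$, $k\in\mathbb N^n\setminus\{0\}$, $1<p<\infty$, and let $w$ be a weight.
\begin{enumerate}[\rm(i)]
\item If $w\in\Aloc$ and $\theta(w)<1$, then $R^k_\nu$ and $x^k\LL^{-m/2}$ are bounded on $L^p_w$.
\item If $(\nu,k)$ is regular and $R^k_\nu$ is bounded on $L^p_w$, then $w\in\Aloc$ and $\theta(w)\le1$.
\end{enumerate}
\end{thm}

The weights in \eqref{eq:Bui} satisfy \eqref{eq:loc} on all balls and have $\theta(w)=0$ (Lemma \ref{lem:Bui}), so (i) contains Bui's theorem. In the regular case, Theorem \ref{thm:main} decides boundedness for every weight with $\theta(w)\ne1$. The next two characterizations make no exception among the weights.

\begin{thm}\label{thm:iff}
Let $1<p<\infty$ and let $w$ be a weight.
\begin{enumerate}[\rm(i)]
\item Let $(\nu,k)$ be regular. Then $R^k_\nu$ is bounded on $L^p_{w^s}$ for all $s$ in a neighbourhood of $1$ if and only if $w\in A^{\nu,k}_p$.
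\item Let $m\ge1$, and let $(\nu,k)$ be regular whenever $|k|=m$. Then $|x|^m\LL^{-m/2}$ and all $R^k_\nu$ with $|k|=m$ are bounded on $L^p_w$ if and only if $w\in\bigcap_{|k|=m}A_p^{\nu,k}$.
\end{enumerate}
\end{thm}

One would like a condition of Muckenhoupt type that also decides the case $\theta(w)=1$ for a single transform. In general no condition on pairs of balls can do so.

\begin{thm}\label{thm:crit}
Let $p=2$.
\begin{enumerate}[\rm(i)]
\item For all $n,\nu,k$, the weights $e^{\pm|x|^2}$ belong to $A^{\nu,k}_{2,\mathrm{loc}}$ and have growth rate $1$. The operator $R^k_\nu$ is bounded on $L^2_w$ for $w=e^{|x|^2}$ and unbounded for $w=e^{-|x|^2}$.
\item Let $n=k=1$ and $\nu=-1/2$. There is no sequence of nonnegative functions $\Omega_1,\Omega_2,\dots$ of pairs of bounded intervals such that $R$ is bounded on $L^2_w$ exactly when
\[
\sup_{I,I'}\Omega_N(I,I')\,U(I)V(I')<\infty\quad\text{for some }N.
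\]
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} is easy to apply to concrete weights.

\begin{cor}\label{cor:power}
Let $w=x^\alpha(1+|x|)^\beta e^{\lambda|x|^2}$ with $\alpha\in\mathbb R^n$, $\beta\in\mathbb R$ and $|\lambda|\ne p/2$. Then $R$ is bounded on $L^p_w$ if
\[
|\lambda|<p/2\qquad\text{and}\qquad -1-pa_j<\alpha_j<p-1+pb_j\quad(1\le j\le n).
\]
For regular $(\nu,k)$ these conditions are necessary. In particular, the range of $p$ in \eqref{eq:Bui} is then optimal for $w=1$.
\end{cor}

At the ends of that range, the answer depends on the number of extremal indices. Nowak and Sj\"ogren \cite{NSj} discovered such a dependence for Laguerre maximal operators.

\begin{thm}\label{thm:end}
If $\gamma_{\nu+\sigma}>0$, then $R$ is of restricted weak type at $p=1/\gamma_{\nu+\sigma}$ if and only if $\min_ja_j$ is attained at exactly one $j$. If $\gamma_\nu>0$, then $R$ is of restricted weak type at $p=1/(1-\gamma_\nu)$ if and only if $\min_jb_j$ is attained at exactly one $j$.
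\end{thm}

Two questions are not settled here. First, we give no criterion for a single transform when $\theta(w)=1$. Second, for the non-regular pairs, all of which have $n=1$, we prove only sufficiency. Some restriction is needed there. For $k=2$ and $\nu=-1/2$ one has $R=-I+(2x\delta_\nu+1)\LL^{-1}$, and the last operator has a locally bounded kernel, so \eqref{eq:loc} is not necessary.

Let us describe the method. Conjugation by $x^a$ makes $R$ a Calder\'on--Zygmund operator for $\mu$. This extends the device of \cite{W}, and for $\sigma=0$ it is the result of \cite{NSz}. We show in addition that the kernel decays like $e^{-\theta d}$ for every $\theta<1$; the quantity $|x-y||x+y|$ is familiar from estimates of the Mehler kernel \cite{MPS}. Sufficiency then follows from a splitting into local and global parts, as in \cite{BHS,Ba}. For necessity we compute scaling limits of the kernel. The limits at small scales do not vanish, even at corners of $\Rp$, so the classical argument of \cite[Chapter V]{St} gives \eqref{eq:loc}. The limits at infinity control the growth of $w$ over one long step, and we add up such steps along geodesics.

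Section 2 contains preliminaries and Section 3 the kernel estimates. Theorems \ref{thm:main} and \ref{thm:iff} and Corollary \ref{cor:power} are proved in Section 4, and Theorems \ref{thm:crit} and \ref{thm:end} in Section 5.

The constants $c,C$, and those implicit in $\ls$ and $\sim$, may depend on $n,\nu,k,p$ and $w$. We write $(x+r)^\beta=\prod_j(x_j+r)^{\beta_j}$ and $\mathbf 1=(1,\dots,1)$.

\section{Preliminaries}

\subsection{Geometry and weights}
If all $\beta_j>-1$, then
\begin{equation}\label{eq:vol}
\int_{B(x,r)}y^\beta dy\sim r^n(x+r)^\beta .
\end{equation}
Since $a_j\ge b_j>-1/2$, it follows that
\begin{equation}\label{eq:doub}
\lambda^c\ls\mu(B(x,\lambda r))/\mu(B(x,r))\ls\lambda^C,\qquad\lambda\ge1.
\end{equation}

\begin{lem}\label{lem:geo}
The function $d$ is a geodesic metric on $\Rp$. With $d=d(x,y)$ and $s=|x-y|/\rho(x)$,
\[
\big||x|^2-|y|^2\big|\le2d,\quad d\le s+s^2,\quad s\le2d+\sqrt{2d},\quad
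\frac{\rho(x)}{\rho(y)}+\frac{x_j+\rho(x)}{y_j+\rho(y)}\ls1+d.
\]
\end{lem}

\begin{proof}
The trace norm of $xx^T-yy^T$ is $2d(x,y)$, so $d$ is a metric. Identify a plane through $0,x,y$ with $\mathbb C$ so that $x,y$ have arguments in $[0,\pi/2)$. Then $d(x,y)=|x^2-y^2|/2$, and $t\mapsto\sqrt{(1-t)x^2+ty^2}$ is a geodesic in the convex cone spanned by $x$ and $y$. The inequalities follow from $\max(|x|,|x-y|)\le|x+y|\le2|x|+|x-y|$ and $\rho(x)/\rho(y)\le1+|x-y|$.
\end{proof}

H\"older's inequality gives, for every $E$ of positive measure,
\begin{equation}\label{eq:Holder}
\mu(E)\le U(E)V(E).
\end{equation}
We shall measure the size of $w$ by
\[
\phi(x)=\phi_w(x)=\log U(B_x).
\]

\begin{lem}\label{lem:loc}
Suppose that \eqref{eq:loc} holds for $r\le c_0\rho(x)$, for some $c_0>0$. Then it holds for $r\le\Lambda\rho(x)$, for every fixed $\Lambda$, and $U(B(x,r))\sim U(B_x)$ if $r\sim\rho(x)$. Moreover,
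\begin{equation}\label{eq:Lip}
|\phi(x)-\phi(y)|\le C_0(1+d(x,y))
\end{equation}
for some $C_0>0$, and $\theta(w)$ is the infimum of the $\theta\ge0$ for which $\phi(x)-\phi(y)-\theta d(x,y)$ is bounded above.
\end{lem}

\begin{proof}
If $B$ satisfies \eqref{eq:loc} and $E\subset B$, then \eqref{eq:Holder} gives $U(B)\ls U(E)\mu(B)/\mu(E)$, and likewise for $V$. So $U$ takes comparable values on two balls of the form $B(y,c_0\rho(y))$ whose intersection contains a ball of comparable radius, and so does $V$. The ball $B(x,\Lambda\rho(x))$ is covered by boundedly many such balls, each joined to $B(x,c_0\rho(x))$ by a chain of bounded length. Hence $U(B(x,r))\sim U(B_y)$ and $V(B(x,r))\sim V(B_y)$ when $r\sim\rho(x)$ and $d(x,y)\le1$. This proves the first assertions, and subdividing a geodesic gives \eqref{eq:Lip}. The last assertion follows from $V(B_y)\sim\mu(B_y)/U(B_y)$.
\end{proof}

\begin{lem}\label{lem:Bui}
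Under \eqref{eq:Bui}, inequality \eqref{eq:loc} holds for all balls and $\theta(w)=0$.
\end{lem}

\begin{proof}
By the openness of the classical weight classes, $w\in RH_s\cap A_q$ for some $s,q>1$ with $ps'\gamma_{\nu+\sigma}<1$ and $q<p(1-\gamma_\nu)$. Thus $ps'a_j>-1$ and $pb_j/(p-q)>-1$. For $B=B(x,r)$, H\"older's inequality and \eqref{eq:vol} yield
\[
U(B)V(B)\ls r^n(x+r)^{a+b}\Big(\fint_Bw^s\Big)^{\frac1{ps}}\Big(\fint_Bw^{1-q'}\Big)^{\frac{q-1}p}\ls\mu(B).
\]
Applying this to $B(y,C(1+d(x,y))\rho(y))\supset B_x\cup B_y$ and using \eqref{eq:doub}, we get $\theta(w)=0$.
\end{proof}

Put $W=w\,x^{pa-a-b}$. Then $U(E)^p=\int_EW\,d\mu$ and $V(E)^{p'}=\int_EW^{1-p'}d\mu$. So \eqref{eq:loc} is the $A_p(\mu)$ condition for $W$ on $B$. Also $\|f\|_{L^p_w}=\|x^{-a}f\|_{L^p(Wd\mu)}$.

\begin{lem}\label{lem:power}
If $w\in\Aloc$ and $s$ is close to $1$, then $w^s\in\Aloc$ and $\theta(w^s)=s\theta(w)$.
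\end{lem}

\begin{proof}
Let $\beta=pa-a-b$ and $W_s=w^sx^\beta=W^sx^{(1-s)\beta}$. On the balls $B=B(x,r)$ with $r\le\rho(x)$, the functions $W$ and $W^{1-p'}$ satisfy a uniform reverse H\"older inequality with respect to $\mu$. For $s$ near $1$, H\"older's inequality and \eqref{eq:vol} therefore give
\[
\fint_BW_s^{\,t}\,d\mu\ls\Big(\fint_BW^t\,d\mu\Big)^s(x+r)^{t(1-s)\beta},\qquad t\in\{1,1-p'\}.
\]
Hence $w^s\in\Aloc$. By \eqref{eq:Holder} for $w^s$, both inequalities are equivalences. Lemma \ref{lem:geo} now shows that the increments of $\phi_{w^s}-s\phi_w$ are $O(\log(2+d))$.
\end{proof}

\subsection{Singular integrals and $L^2$ bounds}
If $Y$ is a ball, then $\mu(Y\cap B(x,r))\sim\mu(B(x,r))$ for $x\in Y$ and $r\le\operatorname{diam}Y$, by convexity and doubling. So $(Y,\mu)$ is a space of homogeneous type, uniformly in $Y$. Calder\'on--Zygmund theory on such spaces \cite{CW,Lo} gives the following.

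\begin{thm}\label{thm:CZ}
Let $T$ be bounded on $L^q(\Rp,\mu)$ for some $1<q<\infty$. Suppose that $Tg(x)=\int K(x,y)g(y)d\mu(y)$ off the support of $g$, where
\[
|K(x,y)|+|x-y||\nabla_{x,y}K(x,y)|\ls\mu(B(x,|x-y|))^{-1}.
\]
If $Y$ is a ball, $1<p<\infty$ and $W\in A_p(Y,\mu)$, then $1_YT1_Y$ is bounded on $L^p(Y,Wd\mu)$. The bound depends on $Y$ and $W$ only through the $A_p$ constant.
\end{thm}

We also use the Fefferman--Stein inequality $\|F\|_{L^4(\mu)}\ls\|M_\mu^\#F\|_{L^4(\mu)}$ for $F\in L^1(\mu)$. Its dyadic proof \cite[Chapter 6]{Du} requires only that $\mu$ be doubling and infinite. Here $M_\mu$ and $M_\mu^\#$ are the maximal and sharp maximal operators of $\mu$.

\begin{lem}\label{lem:L2}
The operators $R$ and $x^k\LL^{-m/2}$, defined on finite Laguerre sums, extend boundedly to $L^2(\Rp)$.
\end{lem}

\begin{proof}
Since $\LL^{-m/2}\prod_j\mathcal L_{\nu_j}^{k_j/2}$ is a contraction, taking tensor products reduces the proof to $n=1$. Multiplication by $x^2$ is tridiagonal in the basis $(\varphi_\alpha^\nu)$, with entries $O(1+\alpha)$. Hence $\|x^kf\|_2^2=\langle x^{2k}f,f\rangle\ls\|\LL^{k/2}f\|_2^2$.

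Write $f=x^be^{-x^2/2}u$ with $u$ an even polynomial, and let $\mathsf D=x^{-1}\partial_x$. Then $\delta_\nu^kf=x^be^{-x^2/2}\partial^ku$ and
\begin{equation}\label{eq:D}
\partial^ku=\sum_{k/2\le i\le k}c_i\,x^{2i-k}\mathsf D^iu .
\end{equation}
Because $\delta_\nu\varphi^\nu_\alpha=-2\sqrt\alpha\,\varphi_{\alpha-1}^{\nu+1}$, the function $x^{b+i}e^{-x^2/2}\mathsf D^iu=\delta_{\nu+i-1}\cdots\delta_\nu f$ has norm $\ls\|\LL^{k/2}f\|_2$ for $i\le k$. This controls every term of \eqref{eq:D} on $(1/2,\infty)$, and the term $i=k$ everywhere. The remaining terms follow by downward induction on $i$ from Hardy's inequality
\[
\int_0^1|g|^2x^\beta dx\ls\int_0^1|g'|^2x^{\beta+2}dx+\int_{1/2}^1|g|^2dx,
\]
with $g=\mathsf D^iu$ and $\beta=4i-2k+2\nu+1>-1$.
\end{proof}

\section{Kernel estimates and scaling limits}

\subsection{Upper estimates}
The kernel of $e^{-t\LL}$ is $p_t(x,y)=x^by^bG_t(x,y)$, where (see \cite{NSz})
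\[
G_t(x,y)=e^{-\Phi}\prod_j(\sinh2t)^{-1-\nu_j}E_{\nu_j}\Big(\frac{x_jy_j}{\sinh2t}\Big),\qquad
\Phi=\frac{|x-y|^2}{4\tau}+\frac{\tau|x+y|^2}4 .
\]
Here $\tau=\tanh t$ and $E_\alpha(z)=e^{-z}z^{-\alpha}I_\alpha(z)$. The function $G_t$ is entire and even in each variable. Note that
\begin{equation}\label{eq:Phi}
\Phi\ge d(x,y),\qquad\Phi\ge|x-y|^2/(4t).
\end{equation}
The expansion of $I_\alpha$ at infinity \cite[Chapter 5]{Le} holds in a sector, so it may be differentiated. For every $l\ge0$ it gives
\begin{equation}\label{eq:Bes}
(z\partial_z)^l\big[\sqrt{2\pi}\,z^{\alpha+1/2}E_\alpha(z)-1\big]=O(1/z),\qquad z\to\infty .
\end{equation}
In particular, $|E_\alpha^{(l)}(z)|\ls(1+z)^{-\alpha-1/2-l}$ for $z\ge0$. Define
\[
H_t(x,y)=x^{-\sigma}(\partial_x+x)^kG_t(x,y),\qquad K(x,y)=\frac1{\Gamma(m/2)}\int_0^\infty H_t(x,y)t^{m/2-1}dt .
\]
By parity, $H_t$ is smooth up to the boundary. Also $\delta_\nu^kp_t=x^ay^bH_t$.

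\begin{prop}\label{prop:upper}
Let $0\le\theta<1$. For $t>0$ and distinct $x,y\in\overline{\Rp}$,
\begin{align}
|H_t|+\sqrt t\,|\nabla_{x,y}H_t|&\ls_\theta\frac{t^{-m/2}e^{-\theta d(x,y)}e^{-c_\theta|x-y|^2/t}}{\mu(B(x,\sqrt t))},\label{eq:H}\\
|K|+|x-y||\nabla_{x,y}K|&\ls_\theta\frac{e^{-\theta d(x,y)}}{\mu(B(x,|x-y|))}.\label{eq:K}
\end{align}
The same holds with $x^k$ in place of $(\partial_x+x)^k$.
\end{prop}

\begin{proof}
Let first $n=1$, allowing $k=0$. Put $\xi=x/\sqrt\tau$, $\eta=y/\sqrt\tau$ and $\kappa=1/(2\cosh^2t)$. Then
\[
G_t=\tau^{-1-\nu}g,\qquad g=\kappa^{1+\nu}e^{-\Phi}E_\nu(\kappa\xi\eta),\qquad 4\Phi=(\xi-\eta)^2+\tau^2(\xi+\eta)^2,
\]
and $\partial_x+x=\tau^{-1/2}(\partial_\xi+\tau\xi)$. We have $|\nabla_{\xi,\eta}\Phi|+\tau\xi\ls\sqrt\Phi$, and the second derivatives of $\Phi$ are bounded. Considering the cases $\min(\xi,\eta)\le1$ and $\min(\xi,\eta)>1$, we see that
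\[
\frac{\kappa(\xi+\eta)}{1+\kappa\xi\eta}\ls1+|\xi-\eta|.
\]
So every derivative of $E_\nu(\kappa\xi\eta)$ is $O((1+\kappa\xi\eta)^{-\nu-1/2}(1+\Phi)^C)$. Furthermore,
\[
\kappa^{1+\nu}(1+\kappa\xi\eta)^{-\nu-\frac12}\le\kappa^{\min(\frac12,1+\nu)}(1+\xi\eta)^{-\nu-\frac12}\ls e^{-ct}(1+\xi)^{-2\nu-1}(1+\Phi)^C.
\]
Let $h$ be $(\partial_\xi+\tau\xi)^kg$ or $(\tau\xi)^kg$. We conclude that every derivative of $h$ is $O(e^{-ct}(1+\xi)^{-2\nu-1}e^{-\theta'\Phi})$, for each $\theta'<1$.

If $k$ is odd, then $h$ is odd in $\xi$. For $\xi\le1$ we then use $h/\xi=\int_0^1(\partial_\xi h)(s\xi,\eta)ds$ and $\sqrt{\Phi(s\xi,\eta)}\ge\sqrt{\Phi(\xi,\eta)}-1$. For either parity, it follows that $\xi^{-\sigma}h$ and its gradient are $O(e^{-ct}(1+\xi)^{-2\nu-1-\sigma}e^{-\theta'\Phi})$, for each $\theta'<1$.

Return to $x,y$ and multiply over the coordinates. In any dimension we obtain
\[
|H_t|+\sqrt\tau\,|\nabla H_t|\ls e^{-ct}\tau^{-m/2}\mu(B(x,\sqrt\tau))^{-1}e^{-\theta'\Phi}.
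\]
Take $\theta'>\theta$. Since $1\le t/\tau\le1+t$, \eqref{eq:H} follows from \eqref{eq:doub} and \eqref{eq:Phi}. Integrating in $t$ and using both sides of \eqref{eq:doub} gives \eqref{eq:K}.
\end{proof}

By Lemma \ref{lem:L2} and the spectral theorem, for $f\in L^2$,
\begin{equation}\label{eq:trunc}
Rf=\lim_{\ep\to0}\frac1{\Gamma(m/2)}\int_\ep^{1/\ep}\delta_\nu^ke^{-t\LL}f\,t^{m/2-1}dt\qquad\text{in }L^2.
\end{equation}
Dominated convergence then shows that, off the support of $f$,
\begin{equation}\label{eq:rep}
Rf(x)=\int x^aK(x,y)y^bf(y)\,dy .
\end{equation}
The analogous formulas hold for $x^k\LL^{-m/2}$.

\begin{prop}\label{prop:CZ}
The operator $Tg=x^{-a}R(x^ag)$ satisfies the hypotheses of Theorem \ref{thm:CZ}. The same is true with $x^k\LL^{-m/2}$ in place of $R$.
\end{prop}

\begin{proof}
The kernel of $T$ with respect to $\mu$ is $K$, so only the $L^q(\mu)$ bound is needed. By Lemma \ref{lem:L2}, $T$ is bounded on $L^2(x^\sigma d\mu)$. Let $g$ be bounded with compact support. For every ball $B$, the Cauchy--Schwarz inequality and \eqref{eq:vol} give
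\[
\Big(\fint_B|T(g1_{3B})|d\mu\Big)^2\ls\fint_{3B}|g|^2x^\sigma d\mu\ \fint_Bx^{-\sigma}d\mu\ls\fint_{3B}|g|^2d\mu .
\]
By \eqref{eq:K}, the oscillation of $T(g1_{(3B)^c})$ on $B$ is $\ls\inf_BM_\mu g$. Thus $M_\mu^\#(Tg)\ls(M_\mu|g|^2)^{1/2}$. The last display and the decay in \eqref{eq:K} also show that $Tg\in L^1(\mu)$. By the Fefferman--Stein inequality, $T$ is bounded on $L^4(\mu)$.
\end{proof}

\subsection{Scaling limits}
We denote the one-dimensional Gauss and Bessel heat kernels by
\[
h_s(z)=\frac{e^{-z^2/4s}}{\sqrt{4\pi s}},\qquad \mathcal W^\alpha_s(z,z')=(2s)^{-1-\alpha}e^{-(z-z')^2/4s}E_\alpha\Big(\frac{zz'}{2s}\Big).
\]

\begin{prop}\label{prop:limit}
Let $J\subset\{1,\dots,n\}$, $c_i\in\overline{\Rp}$ and $0<r_i\to0$. Assume that $c_{i,j}=0$ for $j\in J$, that $c_{i,j}/r_i\to\infty$ for $j\notin J$, and that $r_ic_i\to\omega\in\mathbb R^n$. Put $v_i=r_i^n(c_i+r_i)^{a+b}\sim\mu(B(c_i,r_i))$. Then $v_iK(c_i+r_iz,c_i+r_iz')$ converges to
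\begin{multline*}
K^{J,\omega}(z,z')=\frac1{\Gamma(m/2)}\int_0^\infty\prod_{j\in J}z_j^{-\sigma_j}\partial_{z_j}^{k_j}\mathcal W_s^{\nu_j}(z_j,z_j')\\
\times\prod_{j\notin J}(\partial_{z_j}+\omega_j)^{k_j}h_s(z_j-z'_j)\ e^{-s|\omega|^2}s^{m/2-1}ds,
\end{multline*}
uniformly on compact subsets of $\{z\ne z':\ z_j,z'_j\ge0\text{ for }j\in J\}$.
\end{prop}

\begin{proof}
Put $x=c_i+r_iz$, $y=c_i+r_iz'$ and $t=r_i^2s$. Fix $s$, and consider the one-dimensional factor of the heat kernel in the coordinate $j$.

If $j\in J$, then $r_i^{2+2\nu_j}G_t\to\mathcal W_s^{\nu_j}$ locally uniformly on $\mathbb R^2$ with all derivatives, and $r_i(\partial_{x_j}+x_j)=\partial_{z_j}+r_i^2z_j$. By parity, the convergence survives the division by $z_j^{\sigma_j}$.

If $j\notin J$, then $x_jy_j/\sinh2t\to\infty$, and \eqref{eq:Bes} gives
\begin{equation}\label{eq:plim}
r_i\,p_t(x_j,y_j)\to h_s(z_j-z_j')e^{-s\omega_j^2}
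\end{equation}
locally uniformly with all derivatives. Moreover $r_i\delta_{\nu_j}=\partial_{z_j}+r_ix_j-b_jr_i/x_j$ tends to $\partial_{z_j}+\omega_j$ in the same sense.

Thus the integrands converge. By \eqref{eq:H} and \eqref{eq:doub} they are bounded by $Ce^{-c/s}\max(s^{-C},s^{-c})s^{-1}$ on the compact sets in question, and this function is integrable.
\end{proof}

\subsection{Lower estimates}

\begin{lem}\label{lem:nondeg}
Let $(\nu,k)$ be regular. For every $J$ there is a unit vector $z\in\Rp$ with $K^{J,0}(z,0)\ne0$ and $K^{J,0}(0,z)\ne0$.
\end{lem}

\begin{proof}
\textbf{Case 1: $n\ge2$.} Both functions have the form
\[
F(z)=\int_0^\infty q(z/\sqrt s)\,e^{-|z|^2/4s}s^{-Q/2-1}ds,\qquad Q=n+\sum_{j\in J}(a_j+b_j)>0,
\]
where $q(z)=\prod_jq_j(z_j)$ and each $q_j$ is a nonzero even or odd polynomial. For $K^{J,0}(0,z)$ and $j\in J$, the relevant factor is the derivative of even order $k_j+\sigma_j$ of $\mathcal W_s^{\nu_j}(\cdot,z_j)$ at $0$. Its polynomial part has degree exactly $k_j+\sigma_j$, because the even Taylor coefficients of $z^{-\alpha}I_\alpha(z)$ are positive.

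Let $q^{(l)}$ be the homogeneous parts of $q$, and let $L=\deg q$. All degrees $l$ that occur have the parity of $L$, and $q^{(L)}$ is a monomial. Integration in $s$ gives
\[
|z|^{L+Q}F(z)=\sum_lc_l\,q^{(l)}(z)|z|^{L-l},\qquad c_l>0 .
\]
This homogeneous polynomial is nonzero, since $|z|^2$ divides no monomial when $n\ge2$. The product of the two polynomials so obtained is nonzero at some unit vector of $\Rp$.

\smallskip
\textbf{Case 2: $n=1$ and $k=2l+1$.} Integration by parts for large $\zeta$ and analytic continuation give
\[
\int_0^\infty u^{\zeta-1}\partial_u^ke^{-u^2/4}du=c_k2^\zeta\,\Gamma\Big(\frac{\zeta+1}2\Big)\prod_{i=1}^l(\zeta-2i),\qquad\zeta>0,\quad c_k\ne0.
\]
For $J=\emptyset$, the number $K^{J,0}(1,0)=-K^{J,0}(0,1)$ is a nonzero multiple of the value at $\zeta=1$. For $J=\{1\}$, $K^{J,0}(1,0)$ is a nonzero multiple of the value at $\zeta=2\nu+2$, which is nonzero by regularity.

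Finally, $\mathcal W_s^\nu(z,1)$ is even in $z$ and solves $\partial_s\mathcal W=(\partial_z^2+\frac{2\nu+1}z\partial_z)\mathcal W$. So $\partial_z^{2l+2}\mathcal W_s^\nu(0,1)$ is a nonzero multiple of $\partial_s^{l+1}\mathcal W_s^\nu(0,1)$. After $l+1$ integrations by parts, $K^{\{1\},0}(0,1)$ becomes a nonzero multiple of $\int_0^\infty\mathcal W_s^\nu(0,1)s^{-3/2}ds>0$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $(\nu,k)$ be regular. There is $\ep>0$ such that, for all $x\in\overline{\Rp}$ and $0<r\le\rho(x)$, some $y\in\Rp$ satisfies
\[
\ep r\le|x-y|\le r,\qquad\min\{|K(x,y)|,|K(y,x)|\}\ge\frac\ep{\mu(B(x,r))}.
\]
\end{prop}

\begin{proof}
Otherwise, let $(x_i,r_i)$ be a counterexample for $\ep=1/i$. Along a subsequence, each $x_{i,j}/r_i$ converges in $[0,\infty]$. Let $J$ be the set of $j$ for which the limit is $0$. Choose $\lambda_i\to0$ so slowly that $i\lambda_i\to\infty$ and $x_{i,j}/(\lambda_ir_i)\to0$ for $j\in J$. Let $c_i$ be $x_i$ with the coordinates in $J$ replaced by $0$.

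Proposition \ref{prop:limit} applies to $c_i$ and $\lambda_ir_i$, with $\omega=0$. Take $z$ from Lemma \ref{lem:nondeg} and put $y_i=c_i+\lambda_ir_iz$. Then $|x_i-y_i|\sim\lambda_ir_i$, and both $|K(x_i,y_i)|$ and $|K(y_i,x_i)|$ are $\gs\mu(B(x_i,\lambda_ir_i))^{-1}\ge\mu(B(x_i,r_i))^{-1}$. This is a contradiction for large $i$.
\end{proof}

Now let $J=\emptyset$ and $|\omega|=1$. Then $K^{\emptyset,\omega}(z,z')=\mathcal K_\omega(z-z')$, where $\mathcal K_\omega=(\partial+\omega)^kg_m$ and $g_m$ is the convolution kernel of $(1-\Delta)^{-m/2}$ on $\mathbb R^n$. The function $g_m$ is a multiple of $|z|^{(m-n)/2}$ times a Macdonald function of $|z|$. Differentiating its expansion at infinity \cite[Chapter 5]{Le}, we get, with $c>0$,
\begin{equation}\label{eq:asym}
\begin{aligned}
g_m(z)&=e^{-|z|}|z|^{(m-n-1)/2}\big[c+O(1/|z|)\big],\\
\mathcal K_\omega(z)&=e^{-|z|}|z|^{(m-n-1)/2}\big[c(\omega-z/|z|)^k+O(1/|z|)\big].
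\end{aligned}
\end{equation}

\begin{lem}\label{lem:far}
Let $(\nu,k)$ be regular and $\ep>0$. For all large $D$, all unit vectors $\omega\in\overline{\Rp}$ and all $|z|=D$, there is $z^*$ with $|z^*|=D$, $|z^*-z|\le\ep D$, and
\[
|\mathcal K_\omega(\zeta)|\ge e^{-(1+\ep)D}\qquad\text{whenever }|\zeta-z^*|\le2 .
\]
\end{lem}

\begin{proof}
If $n\ge2$, the function $u\mapsto(\omega-u)^k$ vanishes identically on no spherical cap. By compactness, there is a unit vector $u$ with $|u-z/D|<\ep$ and $|(\omega-u)^k|\ge c_\ep>0$, where $c_\ep$ is independent of $\omega$ and $z$. Take $z^*=Du$ and use \eqref{eq:asym}.

If $n=1$, then $\omega=1$ and we take $z^*=z$. For $z<0$ use \eqref{eq:asym}. For $z>0$,
\[
\mathcal K_1(z)=e^{-z}\partial^m(e^zg_m)=e^{-z}z^{-m/2-1}\Big[c\prod_{l=1}^m\Big(\frac m2-l\Big)+O(1/z)\Big],
\]
and the product is nonzero because $m$ is odd.
\end{proof}

\section{Weighted estimates and their converses}

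\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The argument is the same for both operators, and we give it for $R$. Let $\{x_i\}$ be a maximal $\frac18$-separated set for $d$, and let $B_i=B_{x_i}$. By Lemma \ref{lem:geo} these balls cover $\Rp$, and a comparison of volumes gives
\begin{equation}\label{eq:count}
\#\{j:d(x_i,x_j)\le s\}\ls(1+s)^{2n}.
\end{equation}
Choose a measurable partition $\{E_i\}$ of $\Rp$ with $E_i\subset B_i$, and fix $\theta(w)<\theta_1<\theta_2<1$. We claim that
\begin{equation}\label{eq:block}
\|1_{E_i}R1_{E_j}\|_{L^p_w\to L^p_w}\ls e^{-(\theta_2-\theta_1)d(x_i,x_j)}.
\end{equation}

If $d(x_i,x_j)\le6$, then $B_i\cup B_j\subset Y=B(x_i,\Lambda\rho(x_i))$ for a fixed $\Lambda$. By Lemma \ref{lem:loc}, $W\in A_p(Y,\mu)$ uniformly in $i$. So \eqref{eq:block} follows from Proposition \ref{prop:CZ} and Theorem \ref{thm:CZ}.

If $d(x_i,x_j)>6$, let $x\in B_i$ and $y\in B_j$. Then $d(x,y)\ge d(x_i,x_j)-4>2$, and so $|x-y|\ge\rho(y)$. By \eqref{eq:K}, $|K(x,y)|\ls e^{-\theta_2d(x_i,x_j)}/\mu(B_j)$. By \eqref{eq:rep} and H\"older's inequality, the norm in \eqref{eq:block} is
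\[
\ls e^{-\theta_2d(x_i,x_j)}\frac{U(B_i)V(B_j)}{\mu(B_j)}\ls e^{-(\theta_2-\theta_1)d(x_i,x_j)} .
\]

By \eqref{eq:count}, the matrix on the right of \eqref{eq:block} has bounded row and column sums. It is therefore bounded on $\ell^p$, which finishes the proof.
\end{proof}

\subsection{Necessity}
Call a sequence $c_i\in\Rp$ \emph{escaping} if $r_i=1/|c_i|\to0$, if $c_{i,j}/r_i\to\infty$ for every $j$, and if $r_ic_i$ converges to a unit vector $\omega$. Proposition \ref{prop:limit} then applies with $J=\emptyset$. For $z\in\mathbb R^n$ and large $i$, put $B_i(z)=B(c_i+r_iz,r_i)$. Locally uniformly in $z,z'$,
\begin{equation}\label{eq:flat}
d(c_i+r_iz,c_i+r_iz')\to|z-z'|,\qquad\frac{\rho(c_i+r_iz)}{r_i}\to1,\qquad\frac{c_{i,j}+r_iz_j}{c_{i,j}}\to1 .
\end{equation}
In particular, for $w\in\Aloc$ and large $i$ we have $\mu(B_i(z))\sim v_i$ and $U(B_i(z))\sim e^{\phi(c_i+r_iz)}$, with constants independent of $z$ and of the sequence.

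The next lemma shows that escaping sequences detect the growth rate.

\begin{lem}\label{lem:chain}
Let $w\in\Aloc$, $D\ge1$ and $\Psi\ge0$. Suppose that
\[
\limsup_i\,[\phi(c_i+r_iz)-\phi(c_i)]\le\Psi
\]
for every escaping sequence and all $|z|=D$. Then $\theta(w)\le(\Psi+2C_0)/D$, with $C_0$ as in \eqref{eq:Lip}.
\end{lem}

\begin{proof}
Put $\pi_Mx=x+M\rho(x)\mathbf 1$. We claim that, for some $M$,
\begin{equation}\label{eq:step}
\phi(\pi_Mx)-\phi(\pi_My)\le\Psi+2C_0\qquad\text{if }d(x,y)=D\text{ and }|y|\ge M.
\end{equation}
Otherwise, choose a counterexample $(x_i,y_i)$ for each $M=i$, and put $c_i=\pi_iy_i$. Then $|c_i|/|y_i|\to1$ and $c_{i,j}|c_i|\ge i\rho(y_i)|y_i|\to\infty$, so a subsequence is escaping. We also have $|y_i||x_i-y_i|\to D$ and
\[
i|\rho(x_i)-\rho(y_i)|\le i\rho(y_i)\rho(x_i)|x_i-y_i|=o(|x_i-y_i|).
\]
Hence $\pi_ix_i=c_i+r_iz_i$, where along a further subsequence $z_i\to z$ and $|z|=D$. By \eqref{eq:Lip} and \eqref{eq:flat}, $\limsup_i[\phi(\pi_ix_i)-\phi(c_i)]\le\Psi+C_0$. This contradiction proves \eqref{eq:step}.

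Now let $x,y$ be arbitrary. Divide a geodesic from $y$ to $x$ into steps of length $D$ and one shorter step. The set $\{|\cdot|<M\}$ has finite $d$-diameter, so \eqref{eq:step} applies to all but a bounded number of steps. By \eqref{eq:Lip}, the function $\phi\circ\pi_M-\phi$ is bounded, and each remaining step contributes a bounded amount. Summing over the steps, we find
\[
\phi(x)-\phi(y)\le\frac{\Psi+2C_0}D\,d(x,y)+C_{M,D}.
\]
Lemma \ref{lem:loc} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $B,B'$ be balls at positive distance with $|K|\ge\lambda>0$ on $B\times B'$. Then $K$ has constant sign there. For $f\ge0$ supported in $B'$, we get $|Rf(x)|\ge\lambda x^a\int fy^bdy$ on $B$. Taking the supremum over $f$ in the unit ball of $L^p_w$ gives
\begin{equation}\label{eq:test}
\lambda\,U(B)V(B')\le\|R\|_{L^p_w\to L^p_w}.
\end{equation}

\textbf{Step 1: the local condition.} Let $r\le\rho(x)$, and take $y$ from Proposition \ref{prop:lower}. Put $B=B(x,c_0r)$ and $B'=B(y,c_0r)$. If $c_0$ is a small enough constant, the gradient bound in \eqref{eq:K} shows that $|K|\gs1/\mu(B)$ on $B\times B'$ and on $B'\times B$. By \eqref{eq:test},
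\[
U(B)V(B')\,U(B')V(B)\ls\mu(B)^2 .
\]
All four factors are positive, hence finite. Since $U(B')V(B')\ge\mu(B')\sim\mu(B)$, we obtain \eqref{eq:loc} for $B$. By Lemma \ref{lem:loc}, $w\in\Aloc$.

\smallskip
\textbf{Step 2: the growth rate.} Fix $\ep>0$, a large $D$, an escaping sequence and $|z|=D$. Take $z^*$ from Lemma \ref{lem:far}. By Proposition \ref{prop:limit}, $|K|\ge e^{-(1+\ep)D}/(2v_i)$ on $B_i(z^*)\times B_i(0)$ for large $i$. So \eqref{eq:test} and \eqref{eq:Holder} give
\[
U(B_i(z^*))\ls e^{(1+\ep)D}\,U(B_i(0)).
\]
Using \eqref{eq:Lip} and \eqref{eq:flat} to pass from $z^*$ to $z$, we see that Lemma \ref{lem:chain} applies with $\Psi=(1+\ep+C_0\ep)D+C$, where $C$ is independent of $D$. Letting $D\to\infty$ and then $\ep\to0$ gives $\theta(w)\le1$.
\end{proof}

\subsection{The characterizations}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Part (i) follows from Theorem \ref{thm:main} and Lemma \ref{lem:power}. In (ii), sufficiency follows from Theorem \ref{thm:main}(i), because $|x|^m\ls\sum_jx_j^m$.

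For necessity in (ii), fix $k$ with $|k|=m$. By Theorem \ref{thm:main}(ii), $w\in\Aloc$. We must show that $\theta(w)<1$. The operator $P=|x|^m\LL^{-m/2}$ has a positive kernel $P(x,y)$. By monotone convergence, its $L^p_w$ bound holds for all nonnegative functions, and so it can be iterated.

Take an escaping sequence. By \eqref{eq:plim} and Fatou's lemma,
\[
\liminf_i\,r_i^nP(c_i+r_iz,c_i+r_iz')\ge g_m(z-z').
\]
Let $N=n+3$, and let $|z|=D$ be large. The $N$-fold convolution of $g_m$ is $g_{Nm}$, and $(Nm-n-1)/2\ge1$. A second use of Fatou's lemma, together with \eqref{eq:asym}, gives
\[
\liminf_i\,r_i^{-n}\langle P^N1_{B_i(0)},1_{B_i(z)}\rangle\ge\int_{|\zeta-z|<1}\int_{|\zeta'|<1}g_{Nm}(\zeta-\zeta')\,d\zeta'd\zeta\gs De^{-D}.
\]
On the other hand, by the boundedness of $P^N$, \eqref{eq:flat} and Lemma \ref{lem:loc},
\[
\langle P^N1_{B_i(0)},1_{B_i(z)}\rangle\ls c_i^{-a-b}\,U(B_i(0))V(B_i(z))\ls r_i^n\frac{U(B_i(0))}{U(B_i(z))}
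\]
for large $i$. Thus Lemma \ref{lem:chain} applies with $\Psi=D-\log D+C$, where $C$ is independent of $D$. Choosing $\log D>C+2C_0$, we obtain $\theta(w)<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
The factor $(1+|x|)^\beta e^{\lambda|x|^2}$ is comparable to a constant on each $B_x$. By \eqref{eq:vol}, $w\in\Aloc$ exactly when $\alpha_j+pa_j>-1$ and $(1-p')\alpha_j+p'b_j>-1$ for all $j$. These are the stated conditions on $\alpha$. In that case Lemma \ref{lem:geo} gives
\[
\phi(x)-\phi(y)=\frac\lambda p(|x|^2-|y|^2)+O\big(\log(2+d(x,y))\big).
\]
Since $||x|^2-|y|^2|\le2d(x,y)$, with equality on rays from the origin, we have $\theta(w)=2|\lambda|/p$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{The critical rate and the endpoints}

\begin{proof}[Proof of Theorem \ref{thm:crit}(i)]
The first assertion is contained in the preceding proof.

\smallskip
\textbf{The weight $e^{|x|^2}$.} Write $f=x^be^{-|x|^2/2}F$. Then $\|f\|_{L^2_w}=\|F\|$, where $\|\cdot\|$ is the norm of $L^2(x^{2b}dx)$. We may assume that $F\in C_c^\infty(\Rp)$. In terms of $F$, the derivative $\delta_\nu^k$ becomes $\partial^k$. By the formula for $G_t$, the operator $e^{-t\LL}$ becomes
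\begin{equation}\label{eq:OU}
P_tF(x)=q^{\lambda}(\mathcal W_sF)(qx),\qquad q=e^{-2t},\quad s=\frac{1-q^2}4,\quad\lambda=\sum_j(\nu_j+1).
\end{equation}
Here $\mathcal W_s$ has kernel $\prod_j\mathcal W_s^{\nu_j}$ with respect to $x^{2b}dx$. The function $u=\int_\ep^{1/\ep}P_tF\,t^{m/2-1}dt$ is a Schwartz function, even in each variable. By \eqref{eq:trunc} and Fatou's lemma, it is enough to prove that $\|\partial^ku\|\ls\|F\|$ uniformly in $\ep$.

Let $\mathcal H_\nu$ be the Hankel transform, with kernel $\prod_j(x_j\xi_j)^{-\nu_j}J_{\nu_j}(x_j\xi_j)$. It is a unitary involution of $L^2(x^{2b}dx)$, it turns $\mathcal W_s$ into multiplication by $e^{-s|\xi|^2}$, and $\mathsf D^k\mathcal H_\nu=(-1)^m\mathcal H_{\nu+k}$. By \eqref{eq:D} and Hardy's inequality on $(0,\infty)$ in each variable,
\[
\|\partial^ku\|\ls\|x^k\mathsf D^ku\|=\|\xi^k\mathcal H_\nu u\|\le\big\||\xi|^m\mathcal H_\nu u\big\|.
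\]
Now
\[
|\xi|^m\mathcal H_\nu u(\xi)=\int_\ep^{1/\ep}\kappa_t(\xi)\,q^{-\lambda}\mathcal H_\nu F(\xi/q)\,dt,\qquad\kappa_t(\xi)=|\xi|^mt^{m/2-1}e^{-s|\xi|^2/q^2}.
\]
Since $s/q^2\ge t$, we have $\int_0^\infty\kappa_t(\xi)dt\le\Gamma(m/2)$. Since $s\sim\min(t,1)$, we also have
\[
\int_0^\infty\kappa_t(q\xi)\,dt=\int_0^\infty|\xi|^me^{-s|\xi|^2}e^{-2mt}t^{m/2-1}dt\ls1.
\]
The Cauchy--Schwarz inequality in $t$, followed by the substitution $\xi\mapsto q\xi$, gives the required bound.

\smallskip
\textbf{The weight $e^{-|x|^2}$.} Suppose that $e^{-|x|^2/2}Re^{|x|^2/2}$ is bounded on $L^2$. Take the escaping sequence $c_i=i\omega$ with $\omega=\mathbf 1/\sqrt n$. By Proposition \ref{prop:limit}, the kernel of this operator at $(c_i+r_iz,c_i+r_iz')$, multiplied by $r_i^n$, tends to $e^{-\omega\cdot\zeta}\mathcal K_\omega(\zeta)$, where $\zeta=z-z'$. For large $D$ let
\[
E'=\{z:0\le\omega\cdot z\le D,\ |z-(\omega\cdot z)\omega|\le\sqrt D\},\qquad E=E'-2D\omega .
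\]
On $E\times E'$ we have $|\zeta|=-\omega\cdot\zeta+O(1)\sim D$ and $\zeta/|\zeta|=-\omega+O(D^{-1/2})$. By \eqref{eq:asym}, the limit is $\gs D^{(m-n-1)/2}$ there. Testing on the indicators of $c_i+r_iE$ and $c_i+r_iE'$ shows that the norm is $\gs D^{(m-n-1)/2}|E|\sim D^{m/2}$. This is impossible as $D\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(ii)]
Here $a=1$ and $b=0$. Let $\Delta_0=[0,2)$ and $\Delta_i=[2^i,2^{i+1})$ for $i\ge1$. For a positive sequence $\eta$, put
\[
g_\eta=2^i(1+i)^{1/2}\eta_i\ \text{ on }\Delta_i,\qquad w_\eta=e^{x^2}g_\eta^2 .
\]
By part (i), $S=e^{x^2/2}Re^{-x^2/2}$ is bounded on $L^2$. The operator $R$ is bounded on $L^2_{w_\eta}$ exactly when $g_\eta Sg_\eta^{-1}$ is bounded on $L^2$. With $q,s$ as in \eqref{eq:OU}, the kernel of $S$ is
\[
S(x,y)=\pi^{-1/2}\sum_\pm\int_0^\infty\partial_x[h_s(qx\pm y)]\,e^{-t}t^{-1/2}dt .
\]

\textbf{Step 1: $R$ is unbounded for $\eta\equiv1$.} We have
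\[
S1_{(0,1)}(x)=\pi^{-1/2}\int_0^\infty q\,[h_s(qx+1)-h_s(qx-1)]\,e^{-t}t^{-1/2}dt,
\]
and the integrand is negative. The range $1\le qx\le2$ gives $|S1_{(0,1)}(x)|\gs x^{-3/2}(\log x)^{-1/2}$ for $x\ge4$. Hence $g_1S1_{(0,1)}\notin L^2$.

\smallskip
\textbf{Step 2: $R$ is bounded on $L^2_{w_\eta}$ if}
\begin{equation}\label{eq:eta}
\eta\in\ell^2,\qquad\eta_i\ge2^{-i/4},\qquad\tfrac12\le\eta_{i+1}/\eta_i\le2 .
\end{equation}
The blocks $\Delta_i\times\Delta_j$ with $|i-j|\le1$ are controlled by the boundedness of $S$. If $j\ge i+2$, then \eqref{eq:K} gives $|S(x,y)|\ls e^{-cy^2}$, so these blocks form a Hilbert--Schmidt operator.

Let $i\ge j+2$, so that $x\ge4$ and $y\le x/2$. We use the identity
\[
2x\,\partial_x[h_s(qx\pm y)]=q^2h_s''(qx\pm y)-\partial_t[h_s(qx\pm y)]
\]
and integrate by parts in $t$. This gives
\[
|S(x,y)|\ls\frac1x\int_0^\infty s^{-3/2}e^{-(qx-y)^2/8s}e^{-t}t^{-1/2}dt .
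\]
The range $q\ge3/4$ contributes $O(e^{-cx^2})$. In the remaining range $s\sim1$, and we substitute $u=qx$. Since $\log x\ls\log(x/u)\log(2+u)$ there,
\[
|S(x,y)|\ls e^{-cx^2}+\frac{x^{-3/2}}{\sqrt{\log x}}\int_0^\infty e^{-c(u-y)^2}\sqrt{\frac{\log(2+u)}u}\,du\ls\frac{x^{-3/2}}{\sqrt{\log x}}.
\]
So the squared Hilbert--Schmidt norm of this block of $g_\eta Sg_\eta^{-1}$ is $\ls2^{-j}\eta_i^2/\eta_j^2\le2^{-j/2}\eta_i^2$. This is summable in $i$ and $j$.

\smallskip
\textbf{Step 3: a diagonal argument.} Write $U_\eta,V_\eta$ for the quantities attached to $w_\eta$. Let $\eta$ satisfy \eqref{eq:eta}. If the right endpoint of $I$ lies in $\Delta_i$ and the left endpoint of $I'$ lies in $\Delta_j$, then
\begin{equation}\label{eq:ends}
U_\eta(I)V_\eta(I')\gs\frac{\eta_i}{\eta_j}\,U_1(I)V_1(I'),
\end{equation}
with an absolute constant. Indeed, $x^2w_1$ is increasing, so the right half of $I$ carries at least half of its integral over $I$. Also $w_1(x+1)\ge e\,w_1(x)$, so a fixed fraction of $\int_{I'}w_1^{-1}$ comes from within distance $1$ of the left endpoint.

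Suppose that the functions $\Omega_N$ exist. Let $(N_l)_{l\ge1}$ take every positive integer value infinitely often. Start with $j_0=0$ and $\eta^{(0)}_i=2^{-i/4}$. At stage $l\ge1$, choose $C_l$ with $\sum_{l'<l}\eta_i^{(l')}\le C_l2^{-i/4}$ for all $i$, and put $\ep_l=2^{-l}\min_{l'<l}2^{-j_{l'}/4}$. By Step 1, there are intervals $I_l,I_l'$ with
\[
\Omega_{N_l}(I_l,I_l')\,U_1(I_l)V_1(I_l')\ge l(C_l+1)/\ep_l .
\]
Let $i_l,j_l$ be their indices in \eqref{eq:ends}, and set $\eta_i^{(l)}=\ep_l2^{-j_l/4}2^{-|i-i_l|/4}$.

The sum $\eta=\sum_{l\ge0}\eta^{(l)}$ satisfies \eqref{eq:eta}. Moreover, $\eta_{i_l}\ge\ep_l2^{-j_l/4}$ and $\eta_{j_l}\le(C_l+1)2^{-j_l/4}$. By \eqref{eq:ends},
\[
\Omega_{N_l}(I_l,I_l')\,U_\eta(I_l)V_\eta(I_l')\gs l.
\]
Thus $w_\eta$ violates the condition for every $N$. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Let $p=1/\gamma_{\nu+\sigma}$. Then $p>2$, $\min_ja_j=-1/p$, and $p'b_j>-1$ for all $j$.

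Suppose that the minimum is attained twice, so that $n\ge2$. Proposition \ref{prop:lower} with $x=0$ provides a ball $E$ such that $|R1_E(x)|\gs x^a$ near the origin. Since $(x_1x_2)^{-1/p}$ is not in $L^{p,\infty}$ near the origin, restricted weak type fails.

Suppose now that $a_1=-1/p<a_j$ for $j\ge2$. By Corollary \ref{cor:power}, $R$ is bounded on $L^p(x_1^{\ep p}dx)$ for small $\ep>0$. With $X_i=\{2^i\le x_1<2^{i+1}\}$, it follows that $\|1_{X_i}R1_{X_l}\|_{p\to p}\ls2^{-\ep(i-l)}$. Summing along diagonals, we see that the part of $R$ with $l\le i+1$ is bounded on $L^p$.

In the remaining part we have $y_1\ge2x_1$. Use bars for the last $n-1$ coordinates, and put $t=y_1+|\bar x-\bar y|\sim|x-y|$. By \eqref{eq:K}, this part of $R1_E$ is $\ls x_1^{-1/p}F(\bar x)$, where
\[
F(\bar x)=\int_E\frac{\bar x^{\bar a}y^b\,dy}{t^{1+a_1+b_1}\,\bar\mu(B(\bar y,t))}.
\]
(If $n=1$, the barred factors are absent.) The $L^{p,\infty}$ norm of $x_1^{-1/p}F(\bar x)$ equals $\|F\|_{L^p(d\bar x)}$. For $h\ge0$, a dyadic decomposition in $t$ gives
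\[
\int Fh\,d\bar x\ls\int_Ey_1^{1/p-1}\,\bar y^{\bar b}M_{\bar\mu}(h\bar x^{-\bar b})(\bar y)\,dy .
\]
By \eqref{eq:vol}, $\bar y^{p'\bar b-\bar a-\bar b}\in A_{p'}(\bar\mu)$, because $pa_j>-1$ and $p'b_j>-1$ for $j\ge2$. So $h\mapsto\bar y^{\bar b}M_{\bar\mu}(h\bar x^{-\bar b})$ is bounded on $L^{p'}$. Also, the sections $E_{\bar y}$ of $E$ satisfy $\int_{E_{\bar y}}y_1^{1/p-1}dy_1\le p|E_{\bar y}|^{1/p}$. H\"older's inequality now gives $\|F\|_p\ls|E|^{1/p}$, which proves the first assertion.

Finally, restricted weak type of $R$ at $1/(1-\gamma_\nu)$ is equivalent to that of $R^*$ at $1/\gamma_\nu$. The kernel of $R^*$ is $x^bK(y,x)y^a$. The argument above applies to it with $a$ and $b$ interchanged, using the dual form of Corollary \ref{cor:power}.
\end{proof}

\end{document}
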